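# Tractable Adversarial Estimation of Contaminated Markov Chains and Tree Models with Dimension-Free Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider estimating a finite-state Markov chain of length $p$ from $n$ trajectories, when the Markov model may be misspecified and an adversary may replace a fraction $\epsilon$ of the trajectories. Known polynomial-time methods either restrict the transition probabilities or amplify the error by a power of $p$. We develop adversarial algorithms with linear discriminators that do neither. The first attains the best squared Hellinger error in the model up to an absolute constant factor, plus $O(\epsilon)$ and a nearly parametric sampling term. The second attains total variation error $O(\epsilon\log^3(1/\epsilon))$ for a contaminated chain, which is optimal up to the logarithmic factor. Both are computed by semidefinite programs of polynomial size, with no mixing condition and no lower bound on any probability. The results extend to graphical models with known structure, bounded treewidth and bounded alphabet. They also remove the dependence on the horizon from the approximation factor in tabular imitation learning.

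## 1. Introduction

Consider a directed graph with layers $V_0,\ldots,V_p$ and $N$ edges, each leading from one layer to the next. The first and last layers consist of dummy nodes $o$ and $o'$, and every node lies on a path from $o$ to $o'$. A *chain* is a distribution on these paths specified by transition probabilities $q_e$ on the edges. This covers time-inhomogeneous Markov chains with $k$ states, for which $N\le pk^2$.

Parameters may also be *tied*. The nodes are then partitioned into known classes, the nodes of a class share a set of labels for their outgoing edges, and edges with the same class and label must have the same probability. Time homogeneity is one example. Let $\mathcal P$ be the resulting model, with or without ties.

Paths $X_1^\circ,\ldots,X_n^\circ$ are drawn independently from an arbitrary distribution $P_*$. An adversary inspects them and replaces at most $\epsilon n$ of them, and we observe the result $X_1,\ldots,X_n$. The problem is to estimate $P_*$ in polynomial time so that the effects of contamination and misspecification do not grow with $p$ or $N$.

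**Existing work.** The obstacle is computational. The $\rho$-estimator of Baraud, Birgé and Sart (2017) has a constant approximation factor in Hellinger distance, but requires a nonconvex minimax search.

Polynomial-time methods begin with binary product distributions. Diakonikolas et al. (2019) obtained total variation error $\tilde O(\sqrt\epsilon)$. Arulandu et al. (2025) improved this to $O(\epsilon\log(1/\epsilon))$, proved a nearly matching statistical query lower bound, and described the result as a prerequisite for graphical models.

Cheng et al. (2018) asked whether graphical models can be learned efficiently from corrupted data. They treated Bayesian networks with known structure under two restrictions: conditional probabilities lie in $[c,1-c]$, and every parental configuration has probability at least $\alpha\gtrsim\epsilon\sqrt{\log(1/\epsilon)}/c$. They remarked that the second restriction seems necessary. Diakonikolas et al. (2021) handled Ising models under Dobrushin's condition. Boix-Adserà, Bresler and Koehler (2021) gave robust guarantees for low-order marginals of tree Ising models. Leskelä and Dreveton (2025) allowed corrupted trajectories under conditions on spectral gaps and stationary probabilities.

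The same problem arises in sequence modeling. Rohatgi et al. (2025) asked which approximation factors in squared Hellinger distance are achievable efficiently, and showed that next-token objectives incur a factor $\Omega(p)$. For parametric autoregressive models, Jiang et al. (2026) obtained a factor $O(\sqrt p)$. To our knowledge, no polynomial-time estimator with error independent of $p$ was known for unrestricted chains, even with three states.

**Our work.** We give such estimators. In form, they resemble a method of Wang and Tan (2021) for contaminated Gaussian models. Those authors use a hinge objective and a discriminator that is linear in simple features and their pairwise products, with the features centered at the generator. The inner problem is then concave. Its value at the truth is controlled by feature moments, while bounded functions in the linear class detect estimation errors.

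The outer problem in their method is nonconvex, and their Euclidean error bound for hinge GAN contains $\epsilon\sqrt p$. We restrict the quadratic part of the discriminator to be positive semidefinite, and relax the generator to local distributions on the probabilities of single edges. A maximal inequality then shows that, although many transition probabilities cannot be estimated at all, a typical path meets none of them. This gives Theorem 1. A second hinge GAN, linearized around the first estimate and using their idea of bounded functions in the linear class, gives Theorem 2.

*Table 1. Existing and proposed methods. Sampling errors are omitted, and $\mathrm{opt}$ is the smallest squared Hellinger error in the model.*

| Method | Model | Error | Polynomial time |
|---|---|---|---|
| Baraud et al. (2017) | general | $H^2\lesssim\mathrm{opt}$ | not known |
| Cheng et al. (2018) | restricted Bayesian networks | $\mathrm{TV}\lesssim\epsilon\sqrt{\log(1/\epsilon)}/(\alpha c)$ | yes |
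| Arulandu et al. (2025) | binary products | $\mathrm{TV}\lesssim\epsilon\log(1/\epsilon)$ | yes |
| Rohatgi et al. (2025) | parametric autoregressive | $H^2\le\tilde O(p)\,\mathrm{opt}$ | yes |
| Jiang et al. (2026) | parametric autoregressive | $H^2\lesssim\sqrt p\,\mathrm{opt}$ | yes |
| Theorem 1 | all chains, with any ties | $H^2\lesssim\mathrm{opt}+\epsilon$ | yes |
| Theorem 2 | all chains | $\mathrm{TV}\lesssim\epsilon\log^3(1/\epsilon)$ | yes |

**Notation.** The symbols $C$ and $\lesssim$ involve absolute constants only. Let $H^2(P,Q)=1-\sum_x\sqrt{P(x)Q(x)}$, so that $H$ is a metric and $H^2\le\mathrm{TV}$. The average over the observations is $\mathrm E_n$; for example, $\mathrm E_n[wf]=n^{-1}\sum_iw_if(X_i)$.

An edge $e$ has tail $e^-$ and head $e^+$. For a node or edge $\nu$, let $\xi_\nu(x)$ indicate that the path $x$ contains $\nu$. The *flow* of a chain is $\theta_\nu=\mathrm E\,\xi_\nu$. A positive unit flow $\theta$ determines the chain $P_\theta$ with $q_e=\theta_e/\theta_{e^-}$. Let $\Theta_M$ be the set of unit flows with all entries in $\{1/M,2/M,\ldots,1\}$. A random path has nodes $Y_0,\ldots,Y_p$, edges $e_1,\ldots,e_p$ and filtration $\mathcal F_j=\sigma(Y_0,\ldots,Y_j)$.

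## 2. An illustration

Take states $\{0,1,2\}$. The true chain starts at $0$ and, while there, moves to $1$ with probability $1/p$ at each of $p$ steps. From $1$ it moves to the absorbing state $2$. Contaminate it by placing mass $\epsilon$ on the sequence $(1,\ldots,1)$.

At any time, state $1$ carries uncontaminated mass at most $1/p$ and contaminated mass $\epsilon$. Even with infinite data, maximum likelihood therefore leaves state $1$ with probability at most $1/(\epsilon p)$. A single visit to $1$ followed by $2$ has true probability at least $1/2$, and fitted probability at most $1/(\epsilon p)$.

For $\epsilon\gg1/p$, the outliers form an overwhelming majority at states that a typical path visits. A robust procedure applied separately at each state would side with them. Information must be shared across time.

## 3. Adversarial algorithms

Generative adversarial nets were introduced to robust estimation by Gao et al. (2019). The hinge GAN of Wang and Tan (2021), based on the loss of Lim and Ye (2017), is
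$$\min_\theta\max_\gamma\ \big\{\mathrm E_n\min(1,h_{\gamma,\theta})+\mathrm E_{P_\theta}\min(1,-h_{\gamma,\theta})-\mathrm{pen}(\gamma)\big\},\tag{1}$$
where $h_{\gamma,\theta}$ is linear in $\gamma$. In place of their centered splines, we use the centered transition counts
$$F_e(x;\theta)=\theta_e^{-1/2}\{\xi_e(x)-q_e\xi_{e^-}(x)\},\qquad q_e=\theta_e/\theta_{e^-}.$$
These are normalized versions of the features of Cheng et al. (2018). Write $F=(F_e)\in\mathbb R^N$.

Call $U=\sum_{j=1}^pu(e_j)$ an *additive martingale* if $\sum_{e:\,e^-=a}q_eu(e)=0$ at every node $a$. Every $\beta^{\rm T}F$ is an additive martingale, with $u$ obtained by centering $\beta_e/\sqrt{\theta_e}$ at each node. Centering reduces second moments, so $\mathrm E_{P_\theta}(\beta^{\rm T}F)^2\le\|\beta\|^2$. Conversely, every additive martingale $U$ equals $\beta^{\rm T}F$ for $\beta_e=\sqrt{\theta_e}\,u(e)$, and then $\|\beta\|^2=\mathrm E_{P_\theta}U^2$. In particular, for any function $f$,
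$$\mathrm E_{P_\theta}F=0,\qquad\mathrm E_{P_\theta}FF^{\rm T}\preceq I,\qquad\|\mathrm E_{P_\theta}[fF]\|^2\le\mathrm E_{P_\theta}f^2.\tag{2}$$
If $x$ leaves $a$ by the edge $e$, the coordinates of $F$ indexed by edges out of $a$ have sum of squares $\theta_a^{-1}(1/q_e-1)$. Hence
$$\|F(x;\theta)\|^2\le\sum_e\xi_e(x)/\theta_e.\tag{3}$$

## 4. Theory and methods

### 4.1 Population analysis with linear discriminators

Four facts about chains underlie the sample analysis. Their proofs are in the Supplement. The first is a discrete form of classical bounds involving the Hellinger process (Jacod and Shiryaev 2003).

**Lemma 1.** *Let $P,Q$ be chains with transitions $q,q'$. Put $d_a=\frac12\sum_{e^-=a}(\sqrt{q_e}-\sqrt{q'_e})^2$ and $V=\sum_{j=1}^pd_{Y_{j-1}}$. Then*
$$\tfrac1{10}\,\mathrm E_P\min(1,V)\le H^2(P,Q)\le20\,\mathrm E_P\min(1,V).$$

The second controls a function along a whole path without a union bound over time. It uses a forward and backward martingale decomposition in the manner of Lyons and Zheng (1988).

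**Lemma 2.** *Let $\pi$ be a positive unit flow and $g$ a real function on nodes and edges. Put*
$$S=\sum_{\sigma=\pm}\sum_e\pi_e(g_e-g_{e^\sigma})^2,\qquad D=\sum_{\sigma=\pm}\sum_a\Big|\sum_{e:\,e^\sigma=a}\pi_e(g_e-g_a)\Big|.$$
*Then $P_\pi(\max_j|g_{Y_j}-g_o|\ge t)\le16S/t^2+4D/t$ for all $t>0$.*

The remaining two facts say that nearby chains are almost linear in $F$, and that the span of $F$ contains nearly bounded discriminators for them. In both, $R=P_\theta$ for a positive unit flow $\theta$, and $F=F(\cdot;\theta)$. If $\beta^{\rm T}F$ has increments $u$, let $R_\beta$ be the chain with transitions proportional to $q_e\{1+u(e)/2\}^2$.

**Lemma 3.** *(i) If a chain $P$ satisfies $H^2(P,R)\le\eta$, there is $\beta$ with $\|\beta\|^2\lesssim\eta$ and $\mathrm E_R|P/R-1-\beta^{\rm T}F|\lesssim\eta$.*

*(ii) For every $\beta$, $\mathrm E_R|R_\beta/R-1-\beta^{\rm T}F|\lesssim\|\beta\|^2$.*

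**Lemma 4.** *For every additive martingale $U$, there is $h=\gamma^{\rm T}F$ with $\|\gamma\|\le1$ such that $\mathrm E_R[hU]=\mathrm E_R|U|$ and $R(|h|\ge6m^{3/2})\le3\mathrm e^{-m}$ for all integers $m\ge1$.*

### 4.2 Smoothed hinge GAN with a relaxed generator

Set $B=1.04$ and $M=nN$. For $\gamma=(\alpha,\beta,A)$ with $\alpha\ge0$ and $A\succeq0$, take
$$h_{\gamma,\theta}=\sum_e\alpha_e\xi_e/\theta_e+\beta^{\rm T}F+F^{\rm T}AF.$$
Replace $\min(1,h)$ by the smoothed hinge $\psi(h)=\min_{0\le w\le1}\{wh+(1-w)^2\}$, and define
$$K(\theta,\gamma)=\mathrm E_n\psi(h_{\gamma,\theta})-B\|\alpha\|_1-\|\beta\|^2/4-2\operatorname{tr}A.$$
The penalty absorbs the generator term of (1), because $\mathrm E_{P_\theta}h_{\gamma,\theta}\le\|\alpha\|_1+\operatorname{tr}A$. The function $K$ is concave in $\gamma$. By the minimax theorem, $\sup_\gamma K(\theta,\gamma)$ is the minimum of
$$J(\theta,w)=\mathrm E_n(1-w)^2+\|\mathrm E_n[wF]\|^2$$
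over weights $w\in[0,1]^n$ satisfying
$$\mathrm E_n[w\xi_\nu]\le B\theta_\nu\ \text{ for all nodes and edges }\nu,\qquad\mathrm E_n[wFF^{\rm T}]\preceq2I.\tag{4}$$
The node constraints in (4) follow from the edge constraints by summation.

We next relax the nonconvex minimization over $(\theta,w)$. The use of moment relaxations in robust estimation follows Hopkins and Li (2018) and Kothari, Steinhardt and Steurer (2018). To accommodate ties, give each edge a further variable $s_e$, its proposed transition probability. Let $z=(\theta_{e^-},\theta_e,\theta_{e^+},s_e)$ range over $\{1/M,\ldots,1\}^4$, with $\theta_o=\theta_{o'}=1$. Note that $F_e$ depends on $\theta$ only through $z$.

A *relaxed generator* assigns to each edge a linear functional $L_e$, with $L_e[1]=1$. It acts on functions $f(z,w)$ that are polynomials of degree at most two in $w\in\mathbb R^n$ for each $z$. With $1_z$ the indicator of a value of $z$, we require:

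* **(R1)** $L_e[1_zf]\ge0$ whenever $f$ is the square of an affine function of $w$, or $w_iw_{i'}$, or $1-w_iw_{i'}$, or $B^2\theta_\nu^2-(\mathrm E_n[w\xi_\nu])^2$ with $\nu\in\{e^-,e,e^+\}$.
* **(R2)** The functionals of all edges incident to a node $a$ have the same restriction $L_a$ to functions of $(\theta_a,w)$. Tied edges give the same distribution to $s_e$.
* **(R3)** $\sum_{e:\,e^\sigma=a}L_e[\theta_ef]=L_a[\theta_af]$ for every $f=f(\theta_a,w)$ and $\sigma=\pm$, whenever the sum is nonempty.
* **(R4)** $\sum_eL_e[(\mathrm E_n[vwF_e])^2]\le2\,\mathrm E_nv^2$ for every $v\in\mathbb R^n$.

By (R1), $z\mapsto L_e[1_z]$ is a probability distribution. By (R2) and connectivity, all the functionals agree on functions of $w$ alone. We therefore omit subscripts on $L$. The *value* of $L$ is
$$L[\mathrm E_n(1-w)^2]+\sum_eL\big[(\mathrm E_n[wF_e])^2+|\theta_e-\theta_{e^-}s_e|\big].\tag{5}$$

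> **Algorithm 1.** Minimize (5) over relaxed generators. For each edge, let $\hat s_e$ be the lower median of $s_e$ under $L_e$. Return the chain $\hat P$ with transitions $\hat q_e=\hat s_e/\sum_{e':\,e'^-=e^-}\hat s_{e'}$.

This is a semidefinite program with at most $NM^4$ matrix variables of order $n+1$. Condition (R4) is one linear matrix inequality of order $n$. By (R2), $\hat P\in\mathcal P$.

**Theorem 1.** *For any $P_*$, $\epsilon$ and $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$H^2(P_*,\hat P)\le C\Big\{\min_{P\in\mathcal P}H^2(P_*,P)+\epsilon+\frac{N\log(2N/\delta)}n\Big\}.$$

The algorithm does not need to know $\epsilon$ or the degree of misspecification. The first term is unavoidable for an estimator in $\mathcal P$. The second is unavoidable because an adversary can typically erase all visits to a node of probability $\epsilon/2$. The third is the parametric rate for $N$ parameters, up to a logarithm.

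### 4.3 Hinge GAN with a linearized generator

For a contaminated chain, Theorem 1 gives total variation error $O(\sqrt\epsilon)$. To improve it, fix an accuracy $\lambda\in(0,1/2)$ and a preliminary chain $R=P_\theta$, and put $\varphi=(1,F^{\rm T})^{\rm T}$. Draw $n$ fake paths from $R$, and let $\mathrm E_n'$ be their average. The generator assigns them weights $v\in[0,2]^n$ close to $1+\beta^{\rm T}F$.

For the discriminator $\varphi^{\rm T}A\varphi$ with $A\succeq0$, the penalized hinge objective (1) becomes
$$\mathrm E_n\min(1,\varphi^{\rm T}A\varphi)-\mathrm E_n'[v\,\varphi^{\rm T}A\varphi]-\lambda\operatorname{tr}A.$$
Dualizing the inner problem as before, and adding a penalty on the generator, gives the semidefinite program
$$\begin{aligned}\min_{w\in[0,1]^n,\ v\in[0,2]^n,\ \beta}\quad&\mathrm E_n(1-w)+\mathrm E_n'|v-1-\beta^{\rm T}F|+\|\beta\|^2\\ \text{subject to}\quad&\mathrm E_n[w\varphi\varphi^{\rm T}]\preceq\mathrm E_n'[v\varphi\varphi^{\rm T}]+\lambda I.\end{aligned}\tag{6}$$

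> **Algorithm 2.** Run Algorithm 1 without ties. Round its output by Lemma S1 to $R=P_\theta$ with $\theta\in\Theta_{M'}$, where $M'=\lceil N^2/\lambda\rceil$. Solve (6) and return $\tilde P=R_{\hat\beta}$.

**Theorem 2.** *Let $\eta=\min_P\mathrm{TV}(P_*,P)+\epsilon+\lambda$, where the minimum is over all chains. If $\eta\le1/2$ and $n\ge(N/\lambda)^C\log(2/\delta)$, then with probability at least $1-\delta$,*
$$\mathrm{TV}(P_*,\tilde P)\le C\eta\log^3(1/\eta).$$

*Remark 1.* Product distributions are chains. For binary products, Arulandu et al. (2025) show that a statistical query algorithm with error $o(\epsilon\log(1/\epsilon)/\log\log(1/\epsilon))$ needs superpolynomially many queries or superpolynomial precision. Some logarithmic loss in Theorem 2 is therefore necessary for such algorithms.

*Remark 2.* We follow the usual convention of treating polynomial-size semidefinite programs as solved exactly. The proofs combine constraints with multipliers of polynomial magnitude, so exponentially small violations do not affect the bounds.

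### 4.4 Graphical models and imitation learning

Consider $p$ variables with $k$ values each, indexed by the vertices of a known rooted tree. Each variable $v$ has a set $\mathrm{pa}(v)$ of at most $t$ variables. This set is empty at the root, and $\mathrm{pa}(v)\subset\{u\}\cup\mathrm{pa}(u)$ when $v$ is a child of $u$. Let $\mathcal P$ consist of all distributions $\prod_vP(x_v\mid x_{\mathrm{pa}(v)})$.

Tree models have $t=1$. More generally, root a tree decomposition of width $t$ and introduce the new variables of each bag one at a time. This puts in the above form every Markov random field on a graph of treewidth $t$, and every Bayesian network whose moral graph has treewidth $t$.

**Corollary 1.** *For this model, the bounds of Theorems 1 and 2 hold with both minima taken over $\mathcal P$, and with $N\le(p+1)k(2p)^{(t+1)\log_2k}$. The estimator $\hat P$ belongs to $\mathcal P$. For fixed $k$ and $t$, the sample size and running time are polynomial, with no condition on the parameters.*

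Next consider a Markov decision process with $k$ states, $k'$ actions, horizon $p$ and unknown dynamics. Let $P^\mu$ be the trajectory law of a policy $\mu$. The data come from an expert, possibly history dependent, with trajectory law $P_*$.

**Corollary 2.** *A Markov policy $\hat\mu$ can be computed in polynomial time such that, with probability at least $1-\delta$,*
$$H^2(P_*,P^{\hat\mu})\lesssim\min_{\mu\ {\rm Markov}}H^2(P_*,P^\mu)+\epsilon+\frac{pk^2k'\log(2pkk'/\delta)}n.$$

## 5. Discussion

### 5.1 Comparison with lower bounds for sequence models

The $\Omega(p)$ bound of Rohatgi et al. (2025) applies to next-token objectives. Ours is not one, since (R4) couples all the steps. Their computational lower bound, and that of Jiang et al. (2026), concern parametric families whose conditional distributions share a parameter vector. Here the states are listed explicitly, and sharing means equality of transition probabilities. Theorem 1 shows that error amplification is computationally avoidable in this setting.

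### 5.2 Limitations

The question of Cheng et al. (2018) is answered here for chains and for known structures of bounded treewidth. General networks of bounded in-degree and unknown structures are not covered, because Lemma 2 needs a known chain representation. The estimator $\tilde P$ need not respect ties, and the exponent $3$ in Theorem 2 may not be sharp. The running times are large polynomials, and no numerical study is attempted.

## 6. Main proofs

In both proofs, as in Wang and Tan (2021), the optimal value is bounded above by evaluating the objective near the truth, and is then shown to control the estimation error.

### 6.1 Proof of Theorem 1

The main ingredient is deterministic.

**Proposition 1.** *Suppose that $\pi\in\Theta_M$ and $w^*\in[0,1]^n$ satisfy (4) and $J(\pi,w^*)\le\eta$. Let $L$ be a relaxed generator of value at most $\eta$, and let $\hat P$ be its median rounding. Then $H^2(P_\pi,\hat P)\lesssim\eta$.*

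*Proof.* We may assume $\eta\le10^{-4}$. For functions attached to an edge $e$, write $f\sqsubseteq f'$ if $L_e[1_z(f'-f)]\ge0$ for every $z$. This relation is preserved under multiplication by nonnegative functions of $z$. It holds whenever $f\le f'$ for all $z$ and all real $w$, because a nonnegative quadratic is a sum of squares of affine functions. In particular, $L$ satisfies the Cauchy–Schwarz inequality for functions affine in $w$.

For a node or edge $\nu$, define
$$\omega_\nu=\mathrm E_n[ww^*\xi_\nu],\qquad r_\nu=\omega_\nu/\pi_\nu,\qquad t_\nu=\omega_\nu/\theta_\nu,\qquad g_\nu=L[r_\nu t_\nu].$$
Thus $\omega$ is the flow of the observations retained by both sets of weights. It is linear in $w$, and $\sum_{e^\sigma=a}\omega_e=\omega_a$ whenever the sum is nonempty.

Expanding the squares and using $0\sqsubseteq w_iw_{i'}\sqsubseteq1$ gives $\omega_\nu^2\sqsubseteq(\mathrm E_n[w\xi_\nu])^2$ and $\omega_\nu^2\sqsubseteq(\mathrm E_n[w^*\xi_\nu])^2$. By (R1) and (4),
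$$t_\nu^2\sqsubseteq B^2,\qquad r_\nu^2\sqsubseteq B^2,\qquad r_\nu t_\nu\sqsubseteq(r_\nu^2+t_\nu^2)/2\sqsubseteq B^2.\tag{7}$$

(Step 1) We bound the energies
$$\mathcal E_t^\sigma=\sum_eL[\theta_e(t_e-t_{e^\sigma})^2],\qquad\mathcal E_r^\sigma=\sum_eL[\pi_e(r_e-r_{e^\sigma})^2].$$
Observe that $\sqrt{\theta_e}(t_e-t_{e^-})=\mathrm E_n[ww^*F_e(\cdot;\theta)]$. Write $ww^*=w-(1-w^*)w$. By (5), and by (R4) with $v=1-w^*$, we get $\mathcal E_t^-\le2\eta+4\eta$.

Likewise $\sqrt{\pi_e}(r_e-r_{e^-})=\mathrm E_n[ww^*F_e(\cdot;\pi)]$. Write $ww^*=w^*-(1-w)w^*$. By (4) for $(\pi,w^*)$ and Cauchy–Schwarz, for all real $w$,
$$\|\mathrm E_n[ww^*F(\cdot;\pi)]\|^2\le2\eta+4\,\mathrm E_n(1-w)^2.$$
Hence $\mathcal E_r^-\le6\eta$.

For either sign $\sigma$, expansion of the square with (R2) and (R3) gives
$$\sum_{e^\sigma=a}L[\theta_e(t_e-t_a)^2]=\sum_{e^\sigma=a}L[\omega_e^2/\theta_e]-L[\omega_a^2/\theta_a],\tag{8}$$
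whenever the sums are nonempty. Sum (8) over $a\ne o'$ for $\sigma=-$, and over $a\ne o$ for $\sigma=+$. Since $\omega_o=\omega_{o'}$ and $\theta_o=\theta_{o'}$, the totals coincide. The same argument applies with $\pi$ in place of $\theta$. Therefore
$$\mathcal E_t^+=\mathcal E_t^-\le6\eta,\qquad\mathcal E_r^+=\mathcal E_r^-\le6\eta.\tag{9}$$

(Step 2) Call a node *bad* if $g_a<0.9$, and *good* otherwise. We show that
$$P_\pi(\text{the path visits a bad node})\lesssim\eta.\tag{10}$$
We apply Lemma 2. Since $\pi_\nu g_\nu=L[\omega_\nu^2/\theta_\nu]$, the sum $\sum_{e^\sigma=a}\pi_e(g_e-g_a)$ is exactly the nonnegative quantity (8). Thus $D\le12\eta$.

For $a=e^\sigma$, we have
$$g_e-g_a=L[t_a(r_e-r_a)]+L[r_e(t_e-t_a)].$$
Apply Cauchy–Schwarz to each term, noting that $\pi_er_e^2/\theta_e=r_et_e$. This gives
$$\pi_e(g_e-g_a)^2\le2L[t_a^2]\,L[\pi_e(r_e-r_a)^2]+2L[r_et_e]\,L[\theta_e(t_e-t_a)^2].$$
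By (7) and (9), $S\le48B^2\eta$.

Finally, $1-\omega_o=\mathrm E_n(1-w^*)+\mathrm E_n[w^*(1-w)]$, so $L[\omega_o]\ge1-2\sqrt\eta$. Hence $g_o=L[\omega_o^2]\ge0.96$. Lemma 2 with threshold $0.06$ proves (10).

(Step 3) We bound the transition errors. Fix an edge $e$, and let $a=e^-$, $q_e=\theta_e/\theta_a$ and $q_e^*=\pi_e/\pi_a$. Then
$$\omega_a(q_e^*-q_e)=\theta_e(t_e-t_a)-\pi_e(r_e-r_a).$$
Put $\vartheta_a=\omega_a^2/\{\pi_a\max(\theta_a,\pi_a)\}$. We have $\theta_e+\pi_e\le\max(\theta_a,\pi_a)(q_e+q_e^*)$ and $(\sqrt x-\sqrt y)^2\le(x-y)^2/(x+y)$. Hence, pointwise,
$$\pi_a\vartheta_a(\sqrt{q_e}-\sqrt{q_e^*})^2\le\frac{\omega_a^2(q_e^*-q_e)^2}{\theta_e+\pi_e}\le\theta_e(t_e-t_a)^2+\pi_e(r_e-r_a)^2.$$
Also $\pi_a\vartheta_a\le\theta_at_a^2$ and $(\sqrt x-\sqrt y)^2\le|x-y|$, so
$$\pi_a\vartheta_a(\sqrt{s_e}-\sqrt{q_e})^2\sqsubseteq B^2|\theta_e-\theta_as_e|.$$
Together with (5) and (9), these inequalities yield
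$$\sum_e\pi_{e^-}L\big[\vartheta_{e^-}(\sqrt{s_e}-\sqrt{q_e^*})^2\big]\le27\eta.\tag{11}$$

(Step 4) We analyze the medians. Depending on $z$, the function $\vartheta_a$ equals $r_at_a$ or $r_a^2$. In both cases, (7) gives
$$0\sqsubseteq B^2-\vartheta_a\sqsubseteq2(B^2-r_at_a).$$
Let $Z$ be the set of $z$ with $|\sqrt{s_e}-\sqrt{q_e^*}|\ge|\sqrt{\hat s_e}-\sqrt{q_e^*}|$. Since $\hat s_e$ is a median, $L[1_Z]\ge1/2$. If $a$ is good, then
$$L[1_Z\vartheta_a]\ge B^2/2-2(B^2-g_a)\ge1/7.$$
As $\vartheta_a\ge0$, it follows that
$$(\sqrt{\hat s_e}-\sqrt{q_e^*})^2\le7\,L[\vartheta_a(\sqrt{s_e}-\sqrt{q_e^*})^2].$$

Normalizing a vector at most doubles its distance from a given unit vector. Apply this to $(\sqrt{\hat s_e})_{e^-=a}$. By (11), the local distances between $P_\pi$ and $\hat P$ satisfy $\sum_{a\ {\rm good}}\pi_ad_a\lesssim\eta$. Lemma 1 and (10) now give
$$H^2(P_\pi,\hat P)\le20\Big\{P_\pi(\text{a bad node is visited})+\sum_{a\ {\rm good}}\pi_ad_a\Big\}\lesssim\eta.\qquad\square$$

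*Proof of Theorem 1.* Let $\eta$ be the expression in braces in the theorem, and let $\ell=\log(2N/\delta)$. We verify the hypotheses of Proposition 1 with $C\eta$ in place of $\eta$.

(Step 1) Let $P^\circ\in\mathcal P$ attain the minimum, with flow $\pi^\circ$ and transitions $q^\circ$. Lemma S1 gives $\pi\in\Theta_M$ with $\sum_e|\pi_e-\pi_e^\circ|\le3N/n$ and $H^2(P_*,P_\pi)\lesssim\eta$. Set $s_e^*=\max(1,\lceil Mq_e^\circ\rceil)/M$. These values respect the ties, and
$$\sum_e|\pi_e-\pi_{e^-}s_e^*|\le2\sum_e|\pi_e-\pi_e^\circ|+N/M\le7N/n.\tag{12}$$

(Step 2) Write $F=F(\cdot;\pi)$. Let $\rho=n/(C_0\ell)$ for a large constant $C_0$, and define
$$\mathcal A=\Big\{x:\sum_e\xi_e(x)/\pi_e\le\rho\Big\},\qquad w^\circ=\min(1,P_\pi/P_*)\,1_{\mathcal A}.$$
Markov's inequality gives $P_\pi(\mathcal A^c)\le N/\rho\lesssim\eta$. Since $(x-y)_+^2/x\le4(\sqrt x-\sqrt y)^2$,
$$\mathrm E_{P_*}(1-w^\circ)^2\le16H^2(P_*,P_\pi)+2P_\pi(\mathcal A^c)\lesssim\eta.$$
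The function $f=w^\circ P_*/P_\pi=\min(1,P_*/P_\pi)1_{\mathcal A}$ is at most one. By (2),
$$\|\mathrm E_{P_*}[w^\circ F]\|^2=\|\mathrm E_{P_\pi}[(1-f)F]\|^2\le8H^2(P_*,P_\pi)+P_\pi(\mathcal A^c)\lesssim\eta.$$

(Step 3) Apply Bernstein's inequality (Lemma S2) to the uncontaminated sample, with failure probability $\delta/(N+3)$ in each use.

* Each $w^\circ\xi_e/\pi_e$ lies in $[0,\rho]$ and has mean at most one. Its sample mean is at most $B$ if $C_0$ is large.
* By (2) and (3), $w^\circ FF^{\rm T}$ has norm at most $\rho$, mean at most $I$ and second moment at most $\rho I$. Its sample mean is at most $2I$ if $C_0$ is large.
* The vector $w^\circ F$ has norm at most $\sqrt\rho$ and mean squared norm at most $N$. Its sample mean is within $C\sqrt{N\ell/n}$ of its expectation.
* The sample mean of $(1-w^\circ)^2$ is $O(\eta)$.

Set $w_i^*=w^\circ(X_i)$ for unaltered observations, and $w_i^*=0$ otherwise. Then $(\pi,w^*)$ satisfies (4). Zeroing the weights increases the first term of $J$ by at most $\epsilon$. By Cauchy–Schwarz and the second item above, it changes the weighted mean of $F$ by at most $\sqrt{2\epsilon}$. Hence $J(\pi,w^*)\lesssim\eta$.

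Evaluation at $(\pi,s^*,w^*)$ is a relaxed generator: (R1)–(R3) are immediate, and (R4) follows from (4) by Cauchy–Schwarz. By (12), its value is $O(\eta)$, and so is the optimal value. Proposition 1 and the triangle inequality for $H$ complete the proof. $\square$

### 6.2 Proof of Theorem 2

We may assume that $\eta$ is below a small absolute constant. Take $T=6\lceil C_1\log(1/\eta)\rceil^{3/2}$ for a large constant $C_1$. Summing the tail bound in Lemma 4 shows that every function $h$ provided by that lemma satisfies
$$\mathrm E_R(h^2-T^2)_+\le\eta.\tag{13}$$
Put $f=P_*/R$, $v^\circ=\min(2,f)$ and $w^\circ=\min(1,2/f)$, so that $w^\circ P_*=v^\circ R$.

(Step 1) We control sampling variation. Let $y=\gamma^{\rm T}\varphi$ with $\|\gamma\|\le2$. On the uncontaminated sample, consider the functions
$$w^\circ,\qquad w^\circ y^2,\qquad w^\circ(y^2-T^2)_+.$$
On the fake sample, consider
$$y,\qquad|y|,\qquad y^2,\qquad v^\circ y^2,\qquad(y^2-T^2)_+,\qquad|v^\circ-1-y|.$$
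By (3), $\|\varphi\|^2\le1+pM'$. These functions are therefore bounded and Lipschitz in $\gamma$, with constants polynomial in $N/\lambda$.

Apply Hoeffding's inequality on a net of values of $\gamma$, of logarithmic cardinality $O(N\log(N/\lambda))$. For the real sample, also take a union bound over the at most $(M')^N$ possible chains $R$. For the fake sample, condition on $R$. With probability at least $1-\delta/2$, every listed sample mean is within $\lambda/2$ of its expectation. By polarization, the same holds with $y^2$ replaced by a product of two linear functions of $\varphi$ whose coefficient norms are at most one.

We work on this event and on the event of Theorem 1 at level $\delta/2$.

(Step 2) We bound the optimal value of (6). Let $P^\circ$ be a chain closest to $P_*$ in total variation. Theorem 1 and Lemma S1 give $H^2(P_*,R)\lesssim\eta$ and $H^2(P^\circ,R)\lesssim\eta$. By Lemma 3(i) and $\mathrm{TV}(P_*,P^\circ)\le\eta$, there is $\beta^*$ with
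$$\|\beta^*\|^2\lesssim\eta,\qquad\mathrm E_R|f-1-\beta^{*{\rm T}}F|\lesssim\eta.\tag{14}$$
Since $(f-2)_+\le2(\sqrt f-1)^2$, we also have $\mathrm E_{P_*}(1-w^\circ)=\mathrm E_R(f-v^\circ)\lesssim\eta$.

Use the weights $w^\circ$ on unaltered observations, zero on altered ones, and $v^\circ$ on the fake sample. By Step 1, these weights and $\beta^*$ are feasible for (6), with value $O(\eta)$. The solution $(\hat w,\hat v,\hat\beta)$ therefore has value $O(\eta)$.

(Step 3) Let $U=(\hat\beta-\beta^*)^{\rm T}F$ and $\Delta=\mathrm E_R|U|$. Here $\|\hat\beta-\beta^*\|^2\lesssim\eta$. Take $h$ from Lemma 4 and put $\tau=(h^2-T^2)_+$. For $i=0,1,2$, we have $|h|^i\le T^i+\tau$. Define
$$m_i=\mathrm E_R[v^\circ h^i],\qquad a_i=\mathrm E_n'[\hat vh^i],\qquad b_i=\frac1n\sum_{l\ {\rm unaltered}}\hat w_l\,w^\circ(X_l)\,h^i(X_l).$$

The quantity $b_i$ is obtained from the uncontaminated sample mean of $w^\circ h^i$ by removing total weight $O(\eta)$. The uncontaminated sample mean of $w^\circ\tau$ is $O(\eta)$ by (13) and Step 1. Hence
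$$|b_i-m_i|\lesssim T^i\eta,\qquad i=0,1,2.\tag{15}$$

On the fake sample, write $\hat v-v^\circ=U+\zeta$. Step 2 gives $\mathrm E_n'|\zeta|\lesssim\eta$, and $|\hat v-v^\circ|\le2$. Since $\mathrm E_RU=0$, Step 1 and (13) give
$$|a_0-m_0|\lesssim\eta,\qquad|a_2-m_2|\lesssim T^2(\Delta+\eta).\tag{16}$$
Both $(|h|-T)_+$ and its square are at most $\tau$, and $|\zeta|\le2+|U|$. Thus
$$|\zeta h|\le T|\zeta|+2\tau+(U^2+\tau)/2.$$
The right side has fake-sample mean $O(T\eta)$. As $\mathrm E_R[Uh]=\Delta$, we obtain
$$a_1-m_1\ge\Delta-CT\eta.\tag{17}$$

(Step 4) Apply the constraint in (6) to the functions $c_0+c_1h$, with $c_0,c_1\in\mathbb R$. It remains valid when $\hat w$ is decreased to the weights defining $b_i$. Hence
$$\begin{pmatrix}a_0-b_0+\lambda&a_1-b_1\\a_1-b_1&a_2-b_2+\lambda\end{pmatrix}\succeq0.$$
This is a form of the second-moment comparison used by Diakonikolas et al. (2019). Taking the determinant and using (15)–(17) gives
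$$(\Delta-CT\eta)_+^2\lesssim\eta T^2(\Delta+\eta),$$
so $\Delta\lesssim T^2\eta$. Finally, Lemma 3(ii) and (14) give
$$2\,\mathrm{TV}(\tilde P,P_*)\le\Delta+C\eta\lesssim\eta\log^3(1/\eta).\qquad\square$$

### 6.3 Proofs of Corollaries 1 and 2

For Corollary 1, we use the standard bound on pathwidth in terms of treewidth (Korach and Solel 1993), in the following explicit form. List the variables $v_1,\ldots,v_p$ in depth-first preorder, always visiting a largest child subtree last. At time $j$, call a visited vertex *open* if it is $v_j$ or has an unvisited child.

Every open vertex other than $v_j$ is an ancestor of $v_j$ at which the route to $v_j$ enters a subtree of at most half the size. There are thus at most $1+\log_2p$ open vertices. Let $S_j$ be the union of $\{u\}\cup\mathrm{pa}(u)$ over them, with $S_0=\emptyset$. Then
$$|S_j|\le(t+1)(1+\log_2p),\qquad\mathrm{pa}(v_{j+1})\subset S_j,\qquad S_{j+1}\subset S_j\cup\{v_{j+1}\}.$$

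Let layer $j$ consist of the assignments to $S_j$, label outgoing edges by the value of $v_{j+1}$, and append a dummy terminal node. Paths correspond bijectively to configurations, and the bound on $N$ follows. Tie the nodes of layer $j$ that agree on $\mathrm{pa}(v_{j+1})$. The tied chains are exactly $\mathcal P$, so both theorems apply. $\square$

For Corollary 2, let the layers alternate between states and state–action pairs, so that $N\lesssim pk^2k'$. Run Algorithm 1, and let $\hat\mu$ consist of the fitted transitions at the state nodes. Let $\mu$ be a best Markov policy. Then $P^\mu$ is a chain, and Theorem 1 bounds $H^2(P^\mu,\hat P)$ by the desired quantity.

The local distances $d_a$ between $P^\mu$ and $P^{\hat\mu}$ equal those between $P^\mu$ and $\hat P$ at state nodes, and vanish elsewhere. Lemma 1 therefore gives $H^2(P^\mu,P^{\hat\mu})\le200H^2(P^\mu,\hat P)$. The triangle inequality finishes the proof. $\square$

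## Supplementary Material

### I. Technical details

**Proof of Lemma 1.** Under $P$, let $\Lambda_j=\prod_{i\le j}(q'_{e_i}/q_{e_i})^{1/2}$ and $V_j=\sum_{i\le j}d_{Y_{i-1}}$. Then $\Lambda_j^2$ is a supermartingale, and $\mathrm E[\Lambda_j\mid\mathcal F_{j-1}]=\Lambda_{j-1}(1-d_{Y_{j-1}})$. For any stopping time $\tau\le p$, it follows that
$$\delta_\tau:=1-\mathrm E\Lambda_\tau=\mathrm E\sum_{j\le\tau}\Lambda_{j-1}d_{Y_{j-1}}\le\delta_p=H^2,\qquad\mathrm E(\Lambda_\tau-1)^2\le2\delta_\tau.$$

First stop when $\Lambda_j<1/2$, or at $p$. Then $P(\Lambda_\tau<1/2)\le8H^2$ and $\mathrm EV_\tau\le2H^2$. This proves the lower bound.

Next stop when $\Lambda_j>4$ or $V_j\ge1$, or at $p$. Since $d_a\le1$, we have $V_\tau\le2\min(1,V)$, so $\delta_\tau\le8\,\mathrm E\min(1,V)$. On $\{\tau<p\}$, either $\Lambda_\tau>4$ and hence $\Lambda_\tau\le\frac49(\Lambda_\tau-1)^2$, or $\Lambda_\tau\le4$ and $V\ge1$. Therefore
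$$H^2\le\delta_\tau+\mathrm E[\Lambda_\tau;\tau<p]\le2\delta_\tau+4P(V\ge1)\le20\,\mathrm E\min(1,V).\qquad\square$$

**Proof of Lemma 2.** Let $A_i^\sigma=g_{e_i}-g_{e_i^\sigma}$, so that $g_{Y_j}-g_o=\sum_{i\le j}(A_i^--A_i^+)$. Write $A_i^\sigma=m_i^\sigma+b_i^\sigma$, where $b_i^\sigma$ is the conditional mean given the endpoint $e_i^\sigma$. Then $\mathrm E\sum_{i,\sigma}|b_i^\sigma|=D$ and $\mathrm E\sum_{i,\sigma}(m_i^\sigma)^2\le S$.

The $m_i^-$ are martingale differences. Since the reversed path is also Markov, the $m_i^+$ are martingale differences in reversed time. Moreover,
$$\max_j|g_{Y_j}-g_o|\le\sum_{i,\sigma}|b_i^\sigma|+\max_j\Big|\sum_{i\le j}m_i^-\Big|+2\max_{j\ge0}\Big|\sum_{i>j}m_i^+\Big|.$$
If the left side is at least $t$, the first sum or one of the two maxima is at least $t/4$. Apply Markov's inequality to the sum and Doob's inequality to the maxima. $\square$

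**Proof of Lemma 3.** For real numbers $y_j$,
$$\min\Big\{1,\Big|\prod_j(1+y_j)-1-\sum_jy_j\Big|\Big\}\lesssim\Big(\sum_jy_j\Big)^2+\sum_jy_j^2.$$
This is trivial if the right side exceeds $1/4$. Otherwise it follows from $|\log(1+y)-y|\le y^2$ for $|y|\le1/2$, and $|\mathrm e^x-1-x|\le x^2$ for $|x|\le1$.

Let $U=\sum_ju(e_j)$ be an additive martingale, and let $c_j$ be any random variables. Take $y_j=u(e_j)+c_j$, treating the event $\sum_j|c_j|\ge1$ separately. With expectations under $R$, we obtain
$$\mathrm E\min\Big\{1,\Big|\prod_j(1+u(e_j)+c_j)-1-U\Big|\Big\}\lesssim\mathrm EU^2+\mathrm E\sum_j|c_j|.\tag{S1}$$

(i) If $\eta>1/40$, take $\beta=0$. Otherwise define $d_a$ and $V$ for the pair $(R,P)$, and let $G=\{V\ge1\}$. Lemma 1 gives $R(G)\le10\eta\le1/4$.

Apply Lemma 2 to $g_\nu=R(G\mid\xi_\nu=1)$. Here $D=0$ and $g_o=g_{o'}=R(G)$. The part of $S$ with $\sigma=-$ is $\|\mathrm E[1_GF]\|^2\le R(G)$ by (2). The other part is the same, because both equal $\sum_e\theta_eg_e^2-\sum_a\theta_ag_a^2+R(G)^2$. Calling a node bad if $g_a>1/2$, we conclude that a bad node is visited with probability $O(\eta)$. Also,
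$$\sum_{a\ {\rm good}}\theta_ad_a\le2\sum_a\theta_a(1-g_a)d_a=2\,\mathrm E[V;G^c]\le20\eta.$$

Let $q'$ be the transitions of $P$. At good nodes, set $u(e)=\sqrt{q'_e/q_e}-1+d_{e^-}$ and $c_j=-d_{Y_{j-1}}$. At bad nodes, set both to zero. Then $u$ is centered, with conditional variance at most $2d_a$ at a good node $a$. Hence the right side of (S1) is $O(\eta)$.

On paths that avoid bad nodes, the product in (S1) is $\Lambda=\sqrt{P/R}$. Thus $W=\Lambda-1-U$ satisfies $\mathrm E\min(1,|W|)\lesssim\eta$. Since also $\mathrm EW^2\le4\eta+2\,\mathrm EU^2\lesssim\eta$, we have $\mathrm E|W|\lesssim\eta$. The identity $P/R-1-2U=2W+(\Lambda-1)^2$ proves (i), with $\beta^{\rm T}F=2U$.

(ii) Let $U=\beta^{\rm T}F$ and $\sigma_a^2=\sum_{e^-=a}q_eu(e)^2$. The normalizer of $R_\beta$ at $a$ is $1+\sigma_a^2/4$. Hence $R_\beta/R=\prod_j(1+u(e_j)+c_j)$, where, with $a=Y_{j-1}$,
$$c_j=\frac{u(e_j)^2-\{1+u(e_j)\}\sigma_a^2}{4+\sigma_a^2},\qquad\mathrm E[\,|c_j|\mid Y_{j-1}=a]\le\sigma_a^2\,\frac{2+\sigma_a}{4+\sigma_a^2}\le\sigma_a^2.$$
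By (S1), $W=R_\beta/R-1-U$ satisfies $\mathrm E\min(1,|W|)\lesssim\|\beta\|^2$. It has mean zero, and $W\ge-1-|U|$. By Cauchy–Schwarz,
$$\mathrm E|W|=2\,\mathrm EW_-\le2\,\mathrm E\min(1,|W|)+2\,\mathrm E[\,|U|;|W|\ge1]\lesssim\|\beta\|^2.\qquad\square$$

**Proof of Lemma 4.** The argument is in the style of Stein's (1970) martingale inequality and the energy inequalities in Garsia (1973).

Let $f=\operatorname{sign}U$ and $D_j=\mathrm E[f\mid\mathcal F_j]-\mathrm E[f\mid\mathcal F_{j-1}]$. By the Markov property,
$$\tilde u(e_j):=\mathrm E[f\mid e_j]-\mathrm E[f\mid Y_{j-1}]=\mathrm E[D_j\mid e_j].$$
Then $h=\sum_j\tilde u(e_j)$ is an additive martingale with $|\tilde u|\le2$ and $\mathrm Eh^2\le\sum_j\mathrm ED_j^2\le1$. If $U$ has increments $u$, orthogonality gives
$$\mathrm E[hU]=\sum_j\mathrm E[\tilde u(e_j)u(e_j)]=\sum_j\mathrm E[fu(e_j)]=\mathrm E|U|.$$

Let $c_j=\mathrm E[D_j^2\mid\mathcal F_{j-1}]$, so that $\mathrm E[\sum_{i\ge j}c_i\mid\mathcal F_{j-1}]\le1$. Bound $(\sum_jc_j)^m$ by $m!\sum_{j_1\le\cdots\le j_m}c_{j_1}\cdots c_{j_m}$ and condition successively. This shows that $\|\sum_jc_j\|_m\le m$.

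Let $\mathcal G_j=\sigma(Y_j,\ldots,Y_p)$. By Jensen's inequality and the Markov property, the predictable variation of $h$ satisfies
$$\langle h\rangle\le\sum_j\mathrm E[c_j\mid Y_{j-1}]=\sum_j\mathrm E[c_j\mid\mathcal G_{j-1}].$$
For $Z\ge0$ and the exponent $m'$ conjugate to $m$, Doob's inequality for the reversed filtration gives
$$\mathrm E[Z\langle h\rangle]\le\mathrm E\Big[\max_j\mathrm E[Z\mid\mathcal G_j]\,\sum_jc_j\Big]\le m^2\|Z\|_{m'}.$$
Thus $\|\langle h\rangle\|_m\le m^2$, and $R(\langle h\rangle>\mathrm e\,m^2)\le\mathrm e^{-m}$. Lemma S3 with $b=2$, $v=\mathrm e\,m^2$ and $t=6m^{3/2}$ bounds the remaining probability by $2\mathrm e^{-m}$. $\square$

### II. An auxiliary lemma

**Lemma S1.** *Let $P$ be a chain with flow $\pi$, and let $M\ge N$ be an integer. There is $\theta\in\Theta_M$, computable in polynomial time, such that*
$$\mathrm{TV}(P,P_\theta)\le\sum_e|\theta_e-\pi_e|\le3N^2/M.$$

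*Proof.* By integrality of network flows, the entries of $(M-N)\pi$ can be rounded up or down to an integer flow of value $M-N$. Add one path through each edge and divide by $M$. The result lies in $\Theta_M$, and $M\sum_e|\theta_e-\pi_e|\le N+2Np\le3N^2$.

Let $q$ be the transitions of $P_\theta$. Coupling the two chains until they first disagree gives
$$\mathrm{TV}(P,P_\theta)\le\frac12\sum_e|\pi_e-\pi_{e^-}q_e|\le\frac12\sum_e\big(|\pi_e-\theta_e|+q_e|\theta_{e^-}-\pi_{e^-}|\big)\le\sum_e|\pi_e-\theta_e|.\qquad\square$$

### III. Technical tools

**Lemma S2** (Tropp 2012, Theorem 1.6). *Let $Z_1,\ldots,Z_n$ be independent copies of a $d_1\times d_2$ random matrix $Z$. Suppose that $\|Z\|\le b$ and $\max(\|\mathrm EZZ^{\rm T}\|,\|\mathrm EZ^{\rm T}Z\|)\le v$ in operator norm. Put $l=\log\{(d_1+d_2)/\delta\}$. With probability at least $1-\delta$,*
$$\Big\|\frac1n\sum_iZ_i-\mathrm EZ\Big\|\lesssim\sqrt{vl/n}+bl/n.$$

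**Lemma S3** (Freedman 1975). *Let $h$ be a finite sum of martingale differences bounded in absolute value by $b$, with predictable variation $\langle h\rangle$. For $t,v>0$,*
$$\mathrm P(|h|\ge t,\ \langle h\rangle\le v)\le2\exp\Big\{-\frac{t^2}{2(v+bt)}\Big\}.$$
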